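\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Absolute continuity of orbital measures]{A short proof of the characterization of absolutely continuous convolutions of orbital measures in symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gupta and Hare which determines when a convolution of orbital measures on a classical symmetric space of type $III$ is absolutely continuous. When absolute continuity fails, the sum of the orbits meets a maximal abelian subspace only in the Weyl translates of a single affine hyperplane. Root subsystems of co-rank one identify this hyperplane, and two incompatible identifications force absolute continuity. The argument treats all root multiplicities and any number of factors at once.
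\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the orbital measures of a non-compact Riemannian symmetric space $G/K$. If $\fg=\fk\oplus\fp$ is the Cartan decomposition and $\fa\subseteq\fp$ is a maximal abelian subspace, the orbital measure $\mu_Z$ of $Z\in\fa$ is the invariant probability measure on the orbit $\Ad(K)Z\subseteq\fp$. Each $\mu_Z$ is singular, but it goes back to Ragozin \cite{Ra} that enough convolutions produce a density. The problem is to decide exactly when $\mu_{Z_1}\ast\cdots\ast\mu_{Z_L}$ has one.

Graczyk and Sawyer \cite{GSA}, \cite{GSB}, \cite{GSD} solved the equivalent problem on $G$ for $L=2$ in most of the classical spaces. For the compact Lie algebra $\mathfrak{su}(n)$ and arbitrary $L$ the answer is due to Wright \cite{Wr}, who derived it from a general root counting criterion. Gupta and Hare treated the other compact classical Lie algebras in \cite{GHLie}, and in \cite{GH} they settled all the classical symmetric spaces of type $III$: the convolution is absolutely continuous precisely when $(Z_1,\dots,Z_L)$ satisfies an inequality, called eligibility, and avoids a short list of exceptions.

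Their proof of sufficiency has several layers. Embeddings reduce most of the problem to spaces whose root multiplicities are all one. There, an induction on the rank constructs spanning sets of tangent vectors by case-by-case calculations with root vectors, first for $L=2$ and then for $L\geq3$. A symmetric space version of Wright's criterion deals with the base cases and with some tuples that the embeddings miss. The later papers \cite{HH} and \cite{Ha} use the same tools.

We keep the induction on the rank, but need no embeddings between the families, no root vector calculations and no counting criterion. Let $\Delta$ be the intersection of the sum of the orbits with $\fa$. We show that if the convolution is not absolutely continuous, then $\Delta$ lies in the Weyl translates of \emph{one} affine hyperplane. On the other hand, if the tuple is absolutely continuous for a root subsystem of co-rank one, then $\Delta$ contains an open piece of an explicit hyperplane. It therefore suffices to find two such hyperplanes that are not Weyl conjugate, or one such hyperplane and a point of $\Delta$ outside its translates. This is done by permuting coordinates and changing their signs.

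Several ingredients come from earlier work. The use of the differential of the addition map is Ragozin's. Its formulation in terms of commuting elements, and the passage to a maximally singular one, are Wright's. The observation that critical values of the addition map satisfy linear equations goes back to Horn \cite{Ho}. That one hyperplane suffices is suggested by the convexity of $\Delta$ in a Weyl chamber (\cite{Ki}, \cite{OS}, \cite{KLM}), though we prove it directly and do not use convexity. Induction on the rank was used by Graczyk and Sawyer, and our rule for lowering the rank is that of \cite{GHLie} and \cite{GH}, with ties broken the other way. Our proof of necessity is mainly a condensed form of the one in \cite{GH}.

\subsection{Organization of the paper}

Section two fixes notation and establishes the hyperplane criterion. The theorem is stated in section three. Sufficiency is proved in section four and necessity in section five. The appendix lists the classical spaces and their matrix models, which are needed only for necessity.

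\section{Set Up and Preliminary results}

\subsection{Cartan decomposition and annihilating roots}

Let $\fg$ be a non-compact, real semisimple Lie algebra with Cartan involution $\theta$ and Cartan decomposition $\fg=\fk\oplus\fp$. The compact, connected group $K$ with Lie algebra $\fk$ enters only through its adjoint action, so everything below depends only on $(\fg,\theta)$. The Killing form $\langle\cdot,\cdot\rangle$ is positive definite on $\fp$ and negative definite on $\fk$. Fix a maximal abelian subspace $\fa\subseteq\fp$, with restricted root system $\Phi$, root spaces $\fg_\alpha$ and Weyl group $W$. The \emph{annihilating roots} of $Z\in\fa$ form the set
\[
\Phi_Z=\{\alpha\in\Phi:\alpha(Z)=0\}.
\]
We use the following standard facts; see \cite{He} or \cite[Ch.~VI, VII]{Kn}, and \cite[Ch.~II, \S5]{He2} for the last.

\begin{itemize}
\item[(F1)] The centralizer of $Z\in\fa$ in $\fg$ is $\fg_0\oplus\bigoplus_{\alpha\in\Phi_Z}\fg_\alpha$.

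\item[(F2)] All maximal abelian subspaces of $\fp$ are $K$-conjugate. Two elements of $\fa$ are $K$-conjugate if and only if they are $W$-conjugate.

\item[(F3)] If $Y\in\fp$ commutes with $H\in\fa$, then some $k\in K$ fixes $H$ and moves $Y$ into $\fa$. (By (F2) we can move both into $\fa$, and then restore $H$ by an element of $W$.)

\item[(F4)] (Chevalley) Each $W$-invariant polynomial on $\fa$ extends to a $K$-invariant polynomial on $\fp$.
\end{itemize}

By a \emph{hyperplane} we mean a set $\Pi=\{X\in\fa:\langle H,X\rangle=c\}$ with $0\neq H\in\fa$ and $c\in\mathbb{R}$. The union $W\Pi$ of its Weyl translates is the zero set of the $W$-invariant polynomial $\prod_{w\in W}(\langle wH,X\rangle-c)$. We write $P_\Pi$ for the extension of this polynomial given by (F4).

\subsection{Orbital measures and sums of orbits}

Put $O_Z=\Ad(K)Z$. For $Z_1,\dots,Z_L\in\fa$, the measure $\mu_{Z_1}\ast\cdots\ast\mu_{Z_L}$ is the image of Haar measure under the analytic map
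\[
F:K^L\to\fp,\qquad F(k_1,\dots,k_L)=\sum_{j=1}^L\Ad(k_j)Z_j.
\]
The tuple $(Z_1,\dots,Z_L)$ is called \emph{absolutely continuous} if this measure is absolutely continuous with respect to Lebesgue measure on $\fp$. Set
\[
\Delta=(O_{Z_1}+\cdots+O_{Z_L})\cap\fa .
\]
The image of $F$ is $\Ad(K)\Delta$. Note that $\Delta$ does not change if each $Z_j$ is replaced by a Weyl conjugate $w_jZ_j$, and that it contains all the sums $\sum_jw_jZ_j$.

\begin{proposition}\label{key}
For $Z_1,\dots,Z_L\in\fa$, these four conditions are equivalent.
\begin{enumerate}
\item The tuple $(Z_1,\dots,Z_L)$ is absolutely continuous.
\item $\Delta$ has non-empty interior in $\fa$.
\item There is no hyperplane $\Pi$ with $\Delta\subseteq W\Pi$.
\item There are $X_j\in O_{Z_j}$ such that no non-zero element of $\fp$ commutes with all of $X_1,\dots,X_L$.
\end{enumerate}
\end{proposition}

\begin{proof}
(4) $\Rightarrow$ (1), (2). If $X_j=\Ad(k_j)Z_j$, the image of $dF$ at $(k_1,\dots,k_L)$ is $\sum_j[\fk,X_j]$. Since $\langle[Y,X_j],H\rangle=\langle Y,[X_j,H]\rangle$, an element $H\in\fp$ is orthogonal to this image exactly when it commutes with every $X_j$. So (4) says that $F$ is a submersion at some point. By analyticity it is then a submersion almost everywhere, so preimages of null sets are null, which is (1). Also, the interior of the image of $F$ is non-empty and $K$-invariant. Hence it meets $\fa$, which gives (2).

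(1) or (2) $\Rightarrow$ (3). If $\Delta\subseteq W\Pi$, then $\Delta$ has empty interior, and the image of $F$ lies in the null set $\{P_\Pi=0\}$.

(3) $\Rightarrow$ (4). Suppose (4) fails. Let $\{H_i\}$ be the basis of $\fa$ dual to a set of simple roots $\{\alpha_i\}$, and let $\mathcal{H}$ be the finite family of hyperplanes
\[
\Big\{X\in\fa:\langle H_i,X\rangle=\sum_{j}\langle H_i,w_jZ_j\rangle\Big\},\qquad 1\leq i\leq\dim\fa,\quad w_1,\dots,w_L\in W.
\]
We claim that every sum $X=\sum_jX_j$ with $X_j\in O_{Z_j}$ is $K$-conjugate to a point of some $\Pi\in\mathcal{H}$.

Take $0\neq H\in\fp$ commuting with all $X_j$. After a simultaneous conjugation, $H$ is in the closed positive chamber of $\fa$. Choose $i$ with $\alpha_i(H)>0$. A root that vanishes on $H$ cannot involve $\alpha_i$, so it vanishes on $H_i$. By (F1), $H_i$ commutes with each $X_j$, and hence with $X$. Applying (F3) and (F2) to $X_j$ gives $\langle H_i,X_j\rangle=\langle H_i,w_jZ_j\rangle$ for some $w_j\in W$. Applying (F3) to $X$ moves it into $\fa$ without changing $\langle H_i,X\rangle$. This proves the claim.

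Thus the product of the functions $P_\Pi\circ F$, $\Pi\in\mathcal{H}$, is identically zero. They are analytic and $K^L$ is connected, so one of them is identically zero. For that $\Pi$ we have $\Delta\subseteq W\Pi$.
\end{proof}

Condition (4) involves only conjugates of the centralizers of the $Z_j$, so (F1) gives the following.

\begin{corollary}\label{roots}
Absolute continuity of $(Z_1,\dots,Z_L)$ depends only on the Weyl conjugacy classes of the sets $\Phi_{Z_j}$.
\end{corollary}

\section{Statement of the Characterization Theorem}

\subsection{Type and eligibility}

From now on $\Phi$ is of type $A_{n-1}$ $(n\geq2)$, $B_n$, $C_n$, $BC_n$ $(n\geq1)$ or $D_n$ $(n\geq3)$, in the usual coordinates. In type $A_{n-1}$, the space $\fa$ consists of the vectors in $\mathbb{R}^n$ with sum zero and $W$ acts by permutations. Otherwise $\fa=\mathbb{R}^n$ and $W$ acts by permutations and sign changes, the number of sign changes being even in type $D_n$. The Killing form on $\fa$ is a multiple of the dot product.

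\subsubsection{Type of an element}

In type $A_{n-1}$, an element is of \emph{type} $SU(s_1)\times\cdots\times SU(s_m)$ if its distinct coordinates occur $s_1,\dots,s_m$ times. In type $D_n$, it is of \emph{type} $D_J\times SU(s_1)\times\cdots\times SU(s_m)$ if $J$ coordinates are zero and the distinct absolute values of the others occur $s_1,\dots,s_m$ times. The factors $D_0$, $D_1$ and $SU(1)$ are not written. We use $J$ and $s_i$ in the same sense in types $B_n$, $C_n$ and $BC_n$.

\subsubsection{Dominant value}

\begin{notation}
The \emph{list} of $Z=(z_1,\dots,z_n)$ is $z_1,\dots,z_n$ in type $A_{n-1}$, and $z_1,\dots,z_n,-z_1,\dots,-z_n$ in the other types. Let $N$ be its length, $n$ or $2n$. Let $S_Z$ be the largest multiplicity in the list, namely $\max s_i$ or $\max(2J,s_1,\dots,s_m)$ respectively, and put
\[
r(Z)=N-S_Z .
\]
Fix an entry $a(Z)$ of multiplicity $S_Z$, the \emph{dominant value} of $Z$. Outside type $A$ we take $a(Z)>0$ whenever possible, so that $a(Z)=0$ exactly when $2J$ exceeds every $s_i$. For a tuple we abbreviate $r_j=r(Z_j)$ and $a_j=a(Z_j)$.
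\end{notation}

Observe that $r(Z)>0$ if and only if $Z\neq0$.

\subsubsection{Eligible and Exceptional Tuples}

The next two definitions are from \cite{GH}.

\begin{definition}
The tuple $(Z_1,\dots,Z_L)$ is \textbf{eligible} if $\sum_jS_{Z_j}\leq(L-1)N$, that is, if
\[
r_1+\cdots+r_L\geq N .
\]
\end{definition}

\begin{definition}
A tuple is \textbf{exceptional} if, up to order, it is one of the following.
\begin{itemize}
\item[(E1)] In $A_{2m-1}$, $m\geq2$: a pair of elements of type $SU(m)\times SU(m)$.
\item[(E2)] In $D_n$: a pair of type $(SU(n),SU(n))$ or $(SU(n),SU(n-1))$.
\item[(E3)] In $D_4$: a pair of type $(SU(4),D_2\times SU(2))$, or a pair of type $(SU(4),SU(2)\times SU(2))$ in which a Weyl conjugate of $\Phi_{Z_2}$ is contained in $\Phi_{Z_1}$.
\item[(E4)] In $D_3$: a triple of elements of type $SU(3)$. In $D_4$: a triple of elements of type $SU(4)$ whose sets $\Phi_{Z_j}$ are all Weyl conjugate.
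\end{itemize}
\end{definition}

For brevity, we call a tuple \emph{admissible} if it has $L\geq2$ terms, all non-zero, and is eligible and not exceptional. Outside type $A$, replacing a basis vector $e_i$ by $-e_i$ changes neither the description of $\Phi$ nor any of these notions.

\subsection{Main Result}

\begin{theorem}[Gupta and Hare \cite{GH}]\label{main}
Let $G/K$ be a classical, irreducible symmetric space of type $III$, let $L\geq2$ and let $Z_1,\dots,Z_L\in\fa$ be non-zero. Then $\mu_{Z_1}\ast\cdots\ast\mu_{Z_L}$ is absolutely continuous on $\fp$ if and only if $(Z_1,\dots,Z_L)$ is eligible and not exceptional.
\end{theorem}

\begin{remark}
We prove sufficiency for every real semisimple $\fg$ whose restricted root system is of one of the types above, and this is the statement carried by the induction. For complex $\fg$ we have $\fp=i\fk$, so the sufficiency half of the main theorem of \cite{GHLie} is included.
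\end{remark}

The root systems $D_3$ and $A_3$ are isomorphic. The next lemma lets us treat $D_3$ as $A_3$ in both halves of the proof.

\begin{lemma}\label{D3}
A tuple is admissible in $D_3$ if and only if it is admissible in $A_3$.
\end{lemma}

\begin{proof}
The identification sends $(x,y,z)$ to $\frac12(x+y+z,\,x-y-z,\,y-x-z,\,z-x-y)$. The non-zero elements correspond as follows, where regular means $\Phi_Z=\emptyset$.
\[
\begin{array}{l|cccc}
\text{type in }D_3 & SU(3) & D_2 & SU(2) & \text{regular}\\
r\text{ in }D_3\ (N=6) & 3 & 2 & 4 & \geq4\\ \hline
\text{type in }A_3 & SU(3) & SU(2)\times SU(2) & SU(2) & \text{regular}\\
r\text{ in }A_3\ (N=4) & 1 & 2 & 2 & 3
\end{array}
\]
In either system the inadmissible tuples, named by their $D_3$ types, are the pairs of an $SU(3)$ with a non-regular element, the pair $(D_2,D_2)$, and the triple of $SU(3)$'s.
\end{proof}

\section{Proof of Sufficiency}

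\subsection{Hyperplanes from subsystems of co-rank one}

We say that a hyperplane is \emph{attained} if $\Delta$ contains a non-empty, relatively open subset of it.

\begin{lemma}\label{two}
A tuple is absolutely continuous if either
\begin{enumerate}
\item two hyperplanes that are not Weyl conjugate are attained, or
\item some hyperplane $\Pi$ is attained and $\Delta\not\subseteq W\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the tuple is not absolutely continuous, then $\Delta\subseteq W\Pi_0$ for some $\Pi_0$, by Prop.~\ref{key}. An open piece of a hyperplane cannot be covered by finitely many other hyperplanes, so every attained hyperplane is a Weyl translate of $\Pi_0$. This rules out both (1) and (2).
\end{proof}

Let $0\neq H\in\fa$ be such that $\Phi_H$ has co-rank one. The centralizer of $H$ in $\fg$ is $\theta$-stable, hence reductive, and its centre meets $\fp$ in $\mathbb{R}H$. Its derived algebra $\fg'=\fk'\oplus\fp'$ is therefore semisimple, with maximal abelian subspace $\fa'=\fa\cap H^\perp$ and restricted root system $\Phi_H$ (cf.\ \cite[VII.7]{Kn}).

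\begin{lemma}\label{levi}
If the orthogonal projections of $Z_1,\dots,Z_L$ onto $\fa'$ form an absolutely continuous tuple for $\fg'$, then the hyperplane $\langle H,X\rangle=\sum_j\langle H,Z_j\rangle$ is attained.
\end{lemma}

\begin{proof}
Write $Z_j=Y_j+c_jH$ with $Y_j\in\fa'$, and let $\Delta'\subseteq\fa'$ be the set associated with $(Y_1,\dots,Y_L)$ in $\fg'$. The connected subgroup of $K$ with Lie algebra $\fk'$ fixes $H$, so $\Delta\supseteq\Delta'+(\sum_jc_j)H$. By Prop.~\ref{key}, $\Delta'$ has non-empty interior in $\fa'$.
\end{proof}

We use just two choices of $H$. For the first, $\langle H,X\rangle$ is the first coordinate $x_1$. Then $\Phi_H$ belongs to the same family as $\Phi$, and the projection deletes the first coordinate. The second choice, outside type $A$, is $H=(1,\dots,1)$. Then $\Phi_H$ is of type $A_{n-1}$ and the hyperplane has the form $x_1+\cdots+x_n=c$. Whenever $\Phi_H$ is of type $A$, the projection also adds a constant to all coordinates to make their sum zero. This has no effect on multiplicities, so we suppress it.

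\subsection{Lowering the rank}

Assume that $\Phi$ has rank at least two and is not $D_3$. Choose a Weyl conjugate of $Z$ whose first coordinate is $a(Z)$; outside type $A$ we allow $-a(Z)$ as well, and both signs can be achieved. Deleting this coordinate gives a \emph{reduction} $Z'$ of $Z$. We write $r_j'=r(Z_j')$, computed in the smaller root system.

\begin{lemma}\label{reduce}
If $(Z_1,\dots,Z_L)$ is admissible, then so is every reduction $(Z_1',\dots,Z_L')$, except possibly for tuples of these five types:
\begin{itemize}
\item[(a)] $(SU(4),SU(2)\times SU(2))$ in $D_4$;
\item[(b)] $(SU(4),SU(4),SU(4))$ in $D_4$;
\item[(c)] $(SU(5),D_2\times SU(3))$ in $D_5$;
\item[(d)] $(SU(5),SU(3)\times SU(2))$ in $D_5$;
\item[(e)] $(SU(5),SU(5),SU(5))$ in $D_5$.
\end{itemize}
\end{lemma}

\begin{proof}
Say that the index $j$ \emph{drops} if $r_j'<r_j$.

\emph{Type $A_{n-1}$, $n\geq3$.} If $j$ drops, then two different values occur $S_{Z_j}$ times in $Z_j$. Hence $r_j'=r_j-1\geq n/2-1>0$, and $r_j'=n/2-1$ only if $Z_j$ is of type $SU(n/2)\times SU(n/2)$. In particular, all $Z_j'$ are non-zero. If at most one index drops, then $\sum r_j'\geq n-1$. If two drop, then $\sum r_j'\geq n-2$, and equality would make the original tuple the pair (E1). So the reduced tuple is eligible. If it were the pair (E1), with $n-1=2m$, then $Z_1$ and $Z_2$ would be of type $SU(m+1)\times SU(m)$, and $r_1+r_2=2m<n$ would contradict eligibility.

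\emph{The other types.} Since $S_{Z'}\leq S_Z$, we always have $r_j'\geq r_j-2$. Moreover, $r_j'\geq n-1$ whenever $j$ drops. Indeed, if $r_j'<n-1$, then some value occurs at least $n$ times in the list of $Z_j'$. As $Z_j'$ has $n-1$ coordinates, this value is $0$. It is then the only most frequent entry in the list of $Z_j$, so a zero was deleted and $r_j'=r_j$. Consequently all $Z_j'$ are non-zero, and $\sum r_j'\geq2n-2$, whether at most one index drops or at least two do.

It remains to see when the reduced tuple can be exceptional, so let $\Phi$ be $D_n$, $n\geq4$. The deleted coordinate of $Z$ either is non-zero and belongs to a largest block, of size at least $2J$, or is zero, and then $2J$ exceeds every $s_i$. For the types of $Z'$ that occur in exceptional tuples of $D_{n-1}$, this leaves the following possibilities.
\[
\begin{array}{l|l}
\text{type of }Z' & \text{type of }Z\\ \hline
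SU(n-1) & SU(n)\\
SU(n-2) & SU(n-1),\text{ or }SU(2)\times SU(2)\ (n=4),\\
 & \quad\text{or }D_2\times SU(n-2)\ (n=4,5)\\
SU(2)\times SU(2)\ (n=5) & SU(3)\times SU(2)\\
D_2\times SU(2)\ (n=5) & D_3\times SU(2)
\end{array}
\]
So an exceptional triple can only come from (b) or (e). An exceptional pair comes from an element of type $SU(n)$ and an element of the right-hand column. Of these pairs, $(SU(n),SU(n))$, $(SU(n),SU(n-1))$ and $(SU(4),D_2\times SU(2))$ are exceptional, while $(SU(5),D_3\times SU(2))$ has $r_1+r_2=9<10$. The others are (a), (c) and (d).
\end{proof}

\subsection{Induction argument in type $A$}

We first dispose of rank one, in every type. Here $W=\{\pm1\}$, so we may take all $Z_j$ on the same ray. The points $\pm Z_1+Z_2+\cdots+Z_L$ of $\Delta$ have different lengths, whereas a hyperplane is a single point. Thus Prop.~\ref{key}(3) holds for every admissible tuple.

\begin{proposition}\label{typeA}
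In type $A_{n-1}$, admissible tuples are absolutely continuous.
\end{proposition}

\begin{proof}
Let $n\geq3$ and assume the result for $A_{n-2}$. By Cor.~\ref{roots} we may change the coordinates of $Z_j$ as long as the pattern of equalities among them is kept. So we can suppose that $a_j$ is the least coordinate of $Z_j$. Put $c=\sum_ja_j$. By Lemma \ref{reduce}, the induction hypothesis and Lemma \ref{levi}, the hyperplane $\Pi=\{x_1=c\}$ is attained.

Exactly $r_j$ coordinates of $Z_j$ exceed $a_j$, and $\sum r_j\geq n$. We can therefore permute the coordinates of each $Z_j$ so that, in each of the $n$ positions, at least one $Z_j$ exceeds its $a_j$. The sum of the permuted vectors is a point of $\Delta$ all of whose coordinates exceed $c$. It is not in $W\Pi$, so Lemma \ref{two}(2) applies.
\end{proof}

Combining this with Lemma \ref{levi} for $H=(1,\dots,1)$ gives a second source of hyperplanes in the remaining types.

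\begin{corollary}\label{trace}
Suppose $\Phi$ is $B_n$, $C_n$, $BC_n$ or $D_n$, with $n\geq2$. If some Weyl conjugates $w_1Z_1,\dots,w_LZ_L$ form an admissible tuple for $A_{n-1}$, and $c$ is the sum of all their coordinates, then the hyperplane $x_1+\cdots+x_n=c$ is attained.
\end{corollary}

\subsection{Completion of the proof of sufficiency}

\begin{lemma}\label{five}
Admissible tuples of the types (a)--(e) are absolutely continuous.
\end{lemma}

\begin{proof}
By Cor.~\ref{roots} it is enough to consider the tuples in the chart below. Indeed, in $D_5$ all sign changes are available for this normalization, because $\Phi_{-Z}=\Phi_Z$. In (a) and (b), consider the sign of the product of the coordinates of each $Z_j$. These signs cannot all agree, or the tuple would be (E3) or (E4). Replacing $e_4$ by $-e_4$ reverses all of them, so up to order we can take them to be $(+,-)$ and $(+,-,-)$.
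\[
\begin{array}{c|c|c|c|c}
 & Z_1,\dots,Z_{L-1} & Z_L & wZ_L & c,\ \tilde c\\ \hline
\text{(a)} & (1,1,-1,-1) & (1,1,2,-2) & (1,-1,2,2) & 2,\ 4\\
\text{(b)} & (1,1,-1,-1), & (1,1,1,-1) & (-1,-1,-1,1) & 4,\ 0\\
 & (1,1,1,-1) & & & \\
\text{(c)} & (1,1,1,-1,-1) & (1,1,-1,0,0) & (1,-1,-1,0,0) & 2,\ 0\\
\text{(d)} & (1,1,1,-1,-1) & (1,1,-1,2,-2) & (1,-1,-1,2,2) & 2,\ 4\\
\text{(e)} & (1,1,1,-1,-1), & (1,1,1,-1,-1) & (1,-1,-1,-1,-1) & 3,\ -1\\
 & (1,1,1,-1,-1) & & &
\end{array}
\]
In each case $wZ_L$ is a Weyl conjugate of $Z_L$, and the tuple is admissible for $A_{n-1}$ with either choice of last term. (The values of $\sum r_j$ in $A_{n-1}$ are $2+2$, $2+1+1$, $2+3$, $2+3$ and at least $2+2+1$. The pair (a) is not (E1), since its last term has three distinct coordinates.) The last column gives the two total coordinate sums. By Cor.~\ref{trace}, the hyperplanes $\sum x_i=c$ and $\sum x_i=\tilde c$ are attained. They lie at different distances from the origin, so Lemma \ref{two}(1) applies.
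\end{proof}

\begin{proposition}\label{others}
In types $B_n$, $C_n$, $BC_n$ and $D_n$, admissible tuples are absolutely continuous.
\end{proposition}

\begin{proof}
We use induction on $n$. Rank one has been done, and $D_3$ follows from Lemma \ref{D3} and Prop.~\ref{typeA}. So let $n\geq2$, with $n\geq4$ in type $D_n$. By Lemma \ref{five} we may assume that the tuple is not one of (a)--(e). Then all its reductions are admissible, and hence absolutely continuous. By Lemma \ref{levi}, both of the hyperplanes
\begin{equation}\label{pm}
x_1=\pm a_1+a_2+\cdots+a_L
\end{equation}
are attained. Here we order the tuple so that $a_1\geq a_2\geq\cdots\geq a_L\geq0$.

Case 1: $a_2>0$. The two hyperplanes (\ref{pm}) lie at different distances from the origin, so Lemma \ref{two}(1) applies.

Case 2: $a_2=\cdots=a_L=0$. Call a vector \emph{balanced} if, for every $b>0$, the numbers of its coordinates equal to $b$ and to $-b$ differ by at most one. Replacing some $e_i$ by $-e_i$, we can suppose $Z_1$ is balanced. Each of $Z_2,\dots,Z_L$ has a zero coordinate, so it can be balanced by an element of $W$, even in type $D_n$.

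If $Z$ is balanced, the largest multiplicity among its $n$ coordinates is $\lceil S_Z/2\rceil$. Its value of $r$ in $A_{n-1}$ is therefore $n-\lceil S_Z/2\rceil=\lfloor r(Z)/2\rfloor$. This is positive for $Z\neq0$, since $S_Z\leq2n-2$. As $r_2,\dots,r_L$ are even,
\[
\sum_j\lfloor r_j/2\rfloor=\Big\lfloor\frac12\sum_jr_j\Big\rfloor\geq n ,
\]
so the balanced tuple is eligible for $A_{n-1}$. It is not the pair (E1), for then $Z_2$ would consist of $m$ zeros and $m\geq2$ equal non-zero numbers, and would not be balanced.

By Cor.~\ref{trace}, a hyperplane with normal $(1,\dots,1)$ is attained. No signed permutation takes it to a hyperplane with normal $e_1$, such as (\ref{pm}). Again Lemma \ref{two}(1) applies.
\end{proof}

Propositions \ref{typeA} and \ref{others} establish sufficiency in Theorem \ref{main}.

\section{Proof of Necessity}

Now $\fg$ is one of the algebras in the appendix. It acts on a vector space $V$ over $\mathbb{R}$, $\mathbb{C}$ or $\mathbb{H}$, of dimension $N+d$, and $\Ad(K)$ acts by conjugation. Each $Z\in\fa$ is diagonalizable on $V$, and its eigenvalues are the list of $Z$ together with $d$ further zeros. In type $A$, $d=0$.

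\subsection{Eligibility is necessary}

\begin{proposition}\label{elig}
A tuple that is not eligible is not absolutely continuous.
\end{proposition}

\begin{proof}
Suppose $\sum r_j<N$ and put $c=\sum a_j$. Let $X=\sum X_j\in\Delta$, where $X_j\in O_{Z_j}$. The rank of $X_j-a_jI$ is $r_j$ if $a_j=0$, and $r_j+d$ otherwise. The rank of $X-cI$ is at most the sum of these ranks.

In type $A$, or if all $a_j=0$, this sum is less than $N$, so $c$ occurs in the list of $X$. In the remaining case exactly one $a_j$ is non-zero, because outside type $A$ the condition $a_j\neq0$ forces $r_j\geq n$. Then $c\neq0$ and $X-cI$ has rank less than $N+d$, so again $c$ occurs in the list of $X$. Hence $\Delta$ is covered by the hyperplanes $x_i=\pm c$, and Prop.~\ref{key}(2) fails.
\end{proof}

\subsection{Exceptional tuples are not absolutely continuous}

\begin{proposition}\label{exc}
No exceptional tuple is absolutely continuous.
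\end{proposition}

\begin{proof}
Case: (E1). If $X_j\in O_{Z_j}$, then $X_j^2$ is a real scalar and $\tr X_j=0$, traces being taken over $\mathbb{R}$. Therefore
\[
\tr(X_1+X_2)^3=\tr\big(X_1^3+3X_1^2X_2+3X_1X_2^2+X_2^3\big)=0 .
\]
So $\sum x_i^3$ vanishes on $\Delta$. This polynomial is not identically zero on $\fa$, as $n\geq4$, and Prop.~\ref{key}(2) fails.

This finishes type $A$, and hence also $\mathfrak{so}(3,3)\cong\mathfrak{sl}(4,\mathbb{R})$, by Lemma \ref{D3}. In the remaining cases $\fg=\mathfrak{so}(n,n)$ with $n\geq4$. This algebra is split, so $\dim O_Z$ is the number of positive roots outside $\Phi_Z$, and $\dim\fp=n^2$.

Case: (E2). Here
\[
\dim O_{Z_1}+\dim O_{Z_2}\leq2n(n-1)-\binom n2-\binom{n-1}2=n^2-1,
\]
so $O_{Z_1}+O_{Z_2}$ is a null set.

Case: (E3) and (E4) in $D_4$. Take the simple roots $\alpha_1=e_1-e_2$, $\alpha_2=e_2-e_3$, $\alpha_3=e_3-e_4$ and $\alpha_4=e_3+e_4$. After Weyl conjugations, and possibly replacing $e_4$ by $-e_4$, every term of type $SU(4)$ is annihilated by $\alpha_1,\alpha_2,\alpha_3$, and in (E3) the term $Z_2$ is annihilated by $\alpha_1,\alpha_3$.

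Choose Chevalley generators $E_i\in\fg_{\alpha_i}$ and $F_i=-\theta E_i$ of $\fg$. Exchanging the indices $1$ and $4$ is a symmetry of the Dynkin diagram, so it defines an automorphism of $\fg$. This automorphism commutes with $\theta$ and preserves $\fa$, hence it preserves absolute continuity. It takes the terms of type $SU(4)$ to elements annihilated by $\alpha_2,\alpha_3,\alpha_4$, that is, to multiples of $e_1$, which have $r=2$. In (E3) it takes $Z_2$ to an element annihilated by $\alpha_3,\alpha_4$, that is, of the form $(x,y,0,0)$, which has $r\leq4$. In both cases the new tuple has $\sum r_j\leq6<8$, and Prop.~\ref{elig} applies.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Appendix}

The chart shows the Lie algebras of the classical, irreducible symmetric spaces of type $III$, with their restricted root systems and defining representations $V$; see \cite[Ch.~X]{He} and \cite[I.8, VI.4]{Kn}. Here $d\geq0$, and $d=0$ in the rows where it does not appear. Where two root systems are given, the first is for $d=0$ and the second for $d>0$.
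\[
\begin{array}{|c|c|c|c|}
\hline
\text{Cartan class} & \fg & \Phi & V\\ \hline
AI & \mathfrak{sl}(n,\mathbb{R}) & A_{n-1} & \mathbb{R}^n\\
AII & \mathfrak{sl}(n,\mathbb{H}) & A_{n-1} & \mathbb{H}^n\\
AIII & \mathfrak{su}(n,n+d) & C_n,\ BC_n & \mathbb{C}^{2n+d}\\
BDI & \mathfrak{so}(n,n+d) & D_n\ (n\geq3),\ B_n & \mathbb{R}^{2n+d}\\
CI & \mathfrak{sp}(n,\mathbb{R}) & C_n & \mathbb{R}^{2n}\\
CII & \mathfrak{sp}(n,n+d) & C_n,\ BC_n & \mathbb{H}^{2n+d}\\
DIII & \mathfrak{so}^{\ast}(4n+2d),\ d\leq1 & C_n,\ BC_n & \mathbb{H}^{2n+d}\\ \hline
\end{array}
\]
The roots of $A_{n-1}$ are $e_i-e_j$ and those of $D_n$ are $\pm e_i\pm e_j$, for $i\neq j$. The systems $B_n$, $C_n$ and $BC_n$ are obtained from the latter by adding the roots $\pm e_i$, the roots $\pm2e_i$, or both, respectively.

\end{document}
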